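\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[totalwidth=480pt,totalheight=660pt]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\def\ea{\mathfrak a}
\def\eq{\mathfrak q}
\def\R{\mathbb R}

\title[The square root problem on a network]{The square root problem for a heat equation\\ on a network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A60, 34B45; Secondary 47D06, 42B25}
\keywords{Evolution equations on networks; Kato's square root problem; Gaussian estimates; Horton--Strahler order}

\begin{document}

\begin{abstract}
We consider diffusion on a network with Kirchhoff node conditions, an arbitrary heat capacity, and a measurable conductivity with values in a sector of half-angle $\theta<\frac\pi2$. We ask when Kato's square root estimate holds with a constant independent of the edge lengths and the coefficients. On an interval it always does, without any doubling or Muckenhoupt assumption. For $\theta\ge\frac\pi4$ it holds uniformly on a family of graphs if and only if the number of ramification vertices on a simple path is bounded. For $0<\theta<\frac\pi4$ the best constant on a tree is exponential in its Horton--Strahler order. Finally, we exhibit a tree of finite length and a conductivity arbitrarily close to $1$ for which the heat kernel has Gaussian estimates but the square root property fails.
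\end{abstract}

\maketitle

\section{Introduction}

The mathematical theory of diffusion on networks was developed in the 1980s by G.~Lumer, S.~Nicaise and J.~von Below, among others, cf.~\cite{Lu80,Ni87,Be88}. In~\cite{Mu07}, D.~Mugnolo used sesquilinear forms to treat variable coefficients and non-symmetric node conditions on a finite network. For local node conditions he proved Gaussian estimates, which lead to analyticity on the $L^p$-scale, maximal regularity and a bounded $H^\infty$-calculus. A basic question about that calculus remains. If the form is not symmetric, is its domain still the domain of the square root of the associated operator $L$, and is $\|L^{1/2}f\|^2$ comparable to the energy of $f$?

This is the square root problem of T.~Kato~\cite{Ka61}. For abstract forms the answer is negative~\cite{Mc72}. For uniformly elliptic operators it is positive on the line, by the theorem of R.~Coifman, A.~McIntosh and Y.~Meyer~\cite{CMM82}, and on $\R^n$~\cite{AHLMT02}. There are extensions to rough domains~\cite{BEH20,BeR26}, to Muckenhoupt weights~\cite{CR15} and to weighted manifolds~\cite{AMR22}. G.~Brocchi and A.~Ros\'en~\cite{BR24} treat two different weights, under a Muckenhoupt condition in adapted coordinates. All these proofs use a measure that is at least locally doubling. No such measure comes with a network whose lengths, degrees and cross-sections are unrestricted. Since a network is one-dimensional, one might nevertheless expect the theorem of~\cite{CMM82} to carry over.

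We show that the answer depends on the topology of the graph. Let $K_\theta(G)$ be the best constant in Kato's estimate on a finite graph $G$, taken over all edge lengths, all heat capacities and all conductivities $c$ with $|\arg c|\le\theta$. Let $r(G)$ be the largest number of ramification vertices on a simple path, and $h(G)$ the height of the largest complete binary tree contained in $G$. With constants $C$ and $a>1$ depending only on $\theta\in(0,\frac\pi2)$, we prove the following.
\begin{itemize}
\item One always has $K_\theta(G)\le C^{3^{r(G)}}$. If $\theta\ge\frac\pi4$, then conversely $K_\theta(G)\to\infty$ as $r(G)\to\infty$ (Theorem~\ref{main}). This characterizes the families of graphs on which Kato's estimate is uniform for every angle.
\item One always has $K_\theta(G)\ge C^{-1}a^{h(G)}$. If $\theta<\frac\pi4$ and $G$ is a tree, then $K_\theta(G)\le C^{h(G)}$ (Theorem~\ref{trees}). Thus for trees the problem is settled at every angle, with a transition exactly at $\frac\pi4$.
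\item On some tree of finite length, with Lebesgue measure and $\|c-1\|_\infty$ as small as we please, Gaussian estimates of the type proved in~\cite{Mu07} hold and yet $H^1\not\subset D(L^{1/2})$ (Theorem~\ref{counter}).
\end{itemize}
The upper bounds pass to infinite networks. To our knowledge they are new even for a single interval, since no relation between the two weights is assumed. For graphs with cycles and $\theta<\frac\pi4$ we do not obtain a characterization, cf.~Remark~\ref{open}.

Our approach is through electrical networks. If the leaves of a tree are grounded one after another, the admittance seen from the root traces a polygon in $\mathbb C$. For real conductivities it moves monotonically, by Rayleigh's principle. For complex ones Kato's estimate bounds the length of the polygon, and we construct polygons that are too long. In the positive direction we replace the subtrees attached to a path by their Th\'evenin equivalents and prove a square function estimate for a line with increasing loads. That proof combines a comparison of Green functions with the adapted martingales of~\cite{CJS89} and the affine approximation numbers of~\cite{Do85,Jo89}.

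\section{General framework}

Let $G$ be a finite connected graph with at least one edge; loops and multiple edges are allowed. We identify each edge with an interval. Fix $\theta\in(0,\frac\pi2)$ and let $S_\theta:=\{z:|\arg z|\le\theta\}\cup\{0\}$. We are interested in the problem
\[
\left\{\begin{array}{ll}
w\,\dot u=(cu')'&\text{on each edge},\\
u\text{ is continuous}&\text{at each vertex},\\
\sum c\,\partial u=0&\text{at each vertex},
\end{array}\right.
\]
where $\partial u$ runs through the outgoing derivatives at the vertex. Here $w>0$ and $1/c$ are integrable, and $c$ takes values in $S_\theta$. The substitution $dy=dx/|c|$ changes the edge lengths and turns $c$ into $c/|c|$. We may therefore adopt the following normalization.

\begin{defi}
\emph{Data of angle $\theta$} on $G$ consist of positive edge lengths, a measurable $c:G\to S_\theta$ with $|c|=1$, and a finite Borel measure $\mu$ of full support.
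\end{defi}

Let $H^1(G)$ be the space of continuous functions on $G$ that are of class $H^1$ on each edge. We write $\|\cdot\|$ for the norm of $L^2(G,dx)$ and $\|\cdot\|_\mu$ for that of $L^2(G,\mu)$. The form
\[
\ea(f,\psi):=\int_G cf'\overline{\psi'}\,dx,\qquad f,\psi\in H^1(G),
\]
is densely defined, closed and sectorial on $L^2(G,\mu)$. We denote the associated operator by $L$, so that $-L$ generates the heat semigroup.

\begin{defi}
$K_\theta(G)$ is the smallest $K\in[1,\infty]$ such that, for all data of angle $\theta$, one has $D(L^{1/2})=H^1(G)$ and
\begin{equation}\label{kato}
K^{-1}\|f'\|^2\le\|L^{1/2}f\|_\mu^2\le K\|f'\|^2,\qquad f\in H^1(G).
\end{equation}
Further, $r(G)$ is the largest number of \emph{ramification vertices}, i.e., vertices of degree at least $3$, on a simple path in $G$. Finally, $h(G)$ is the largest $n$ such that $G$ contains a homeomorphic copy of the complete binary tree $B_n$ with $2^n$ leaves.
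\end{defi}

Observe that $h(G)\ge1$. Unless stated otherwise, $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $\theta$.

We will use McIntosh's quadratic estimates, cf.~\cite{Mc86} and~\cite[Chapts.~6--7]{Ha06}. If $L$ is associated with a closed, densely defined form whose numerical range lies in $S_\theta$, then
\begin{equation}\label{mc}
\|L^{1/2}f\|_\mu^2\approx\int_0^\infty\|L(s+L)^{-1}f\|_\mu^2\,ds,
\end{equation}
and the integral is finite precisely for $f\in D(L^{1/2})$.

\section{Basic results}

It is convenient to admit any finite measure $\mu\ne0$, whatever its support. For $s>0$ put
\[
\ea_s(f,\psi):=\ea(f,\psi)+s\int f\overline\psi\,d\mu,\qquad \eq_s(f):=\|f'\|^2+s\|f\|_\mu^2 .
\]
Given $F\in L^2(G,dx)$, let $u_s\in H^1(G)$ be the solution of
\begin{equation}\label{us}
\ea_s(u_s,\psi)=\int_G F\overline{\psi'}\,dx\qquad\text{for all }\psi\in H^1(G).
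\end{equation}
Let $\kappa_\theta(G)$ be the smallest $\kappa\le\infty$ such that
\begin{equation}\label{quad}
\int_0^\infty\|u_s\|_\mu^2\,ds\le\kappa\|F\|^2
\end{equation}
for all lengths, all $c$ and $F$, and all $\mu$ of \emph{finite} support.

\begin{lemma}\label{reduce}
Estimate~\eqref{quad} holds with $\kappa=\kappa_\theta(G)$ for every finite measure, and also if Dirichlet conditions are imposed on a finite set. Moreover, $K_\theta(G)\approx\kappa_\theta(G)$.
\end{lemma}

\begin{proof}
The embedding $H^1(G)\subset C(G)$ is compact. Hence weak convergence of measures implies norm convergence of the forms $\ea_s$, and thus convergence of $\|u_s\|_\mu$. By Fatou's lemma, the best constant in~\eqref{quad} is the same for measures of finite support, of full support, or of arbitrary support. To impose Dirichlet conditions, add atoms of mass $M$ at the given points. As $M\to\infty$ the solutions stay bounded in $H^1(G)$ and converge weakly to the Dirichlet solution, so Fatou's lemma applies again.

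Let $\mu$ have full support. If $F=cf'$, then $u_s=L(s+L)^{-1}f$. Conversely, by the Lax--Milgram lemma modulo constants, the right-hand side of~\eqref{us} always equals $\ea(f,\psi)$ for some $f$ with $\|f'\|\lesssim\|F\|$. By~\eqref{mc}, estimate~\eqref{quad} is therefore equivalent to the inclusion $H^1(G)\subset D(L^{1/2})$ together with the upper bound in~\eqref{kato}, with comparable constants. This also applies to $L^*$, whose coefficient is $\overline c$. For $f\in D(L)$ we obtain
\[
\cos\theta\,\|f'\|^2\le\|L^{1/2}f\|_\mu\|L^{*1/2}f\|_\mu\lesssim\kappa_\theta(G)^{1/2}\|L^{1/2}f\|_\mu\|f'\|.
\]
Since $D(L)$ is a core for $L^{1/2}$, the lower bound and the opposite inclusion follow.
\end{proof}

Fix a \emph{root} $o\in G$. Let $\varphi_s$ be the function with $\varphi_s(o)=1$ and $\ea_s(\varphi_s,\psi)=0$ whenever $\psi(o)=0$. The \emph{admittance} at $o$ and its real counterpart are
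\[
Y(s):=\ea_s(\varphi_s,\varphi_s),\qquad W(s):=\min\{\eq_s(\psi):\psi(o)=1\}.
\]
The function $W$ is positive, nondecreasing and concave. For all $\psi$ we have $\ea_s(\varphi_s,\psi)=Y(s)\overline{\psi(o)}$. Hence $\cos\theta\,\eq_s(\varphi_s)\le|Y(s)|\le\eq_s(\varphi_s)^{1/2}W(s)^{1/2}$, and so
\begin{equation}\label{adm}
Y(s)\in S_\theta,\qquad |Y(s)|\approx\eq_s(\varphi_s)\approx W(s).
\end{equation}
Admittances of networks that meet only at $o$ add up. We also put
\[
e(s):=u_s(o),\qquad v_s:=u_s-e(s)\varphi_s .
\]
Thus $v_s$ solves~\eqref{us} with a Dirichlet condition at $o$.

\begin{lemma}\label{rankone}
One has $|Y'(s)|\le\|\varphi_s\|_\mu^2$. If $\kappa\ge1$ and $\int_0^\infty\|v_s\|_\mu^2ds\le\kappa\|F\|^2$ for all $F$, then
\[
M(s):=\int_0^s\|\varphi_\sigma\|_\mu^2\,d\sigma\lesssim\kappa|Y(s)|
\qquad\text{and}\qquad
\int_0^\infty\|u_s\|_\mu^2\,ds\lesssim\kappa^3\|F\|^2 .
\]
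\end{lemma}

\begin{proof}
The bilinear form $\ea_s(f,\overline\psi)$ is symmetric. This gives $Y(s)e(s)=\int F\varphi_s'\,dx$. Differentiating the equation for $\varphi_s$ with respect to $s$, we find
\[
Y'(s)=\int\varphi_s^2\,d\mu,\qquad (Ye)'(s)=-\int\varphi_sv_s\,d\mu .
\]
For $\sigma<s$ and $\psi(o)=0$ one has $\ea_\sigma(\varphi_\sigma-\varphi_s,\psi)=-(1-\sigma/s)\,\ea(\varphi_s,\psi)$. So $\varphi_\sigma-\varphi_s$ is $1-\sigma/s$ times the Dirichlet solution for $F=-c\varphi_s'$. Therefore $M(s)\le2s\|\varphi_s\|_\mu^2+2\kappa\|\varphi_s'\|^2$, and~\eqref{adm} gives the first estimate.

Since $\varphi_s\to1$ in $H^1(G)$ as $s\to0$, it follows that
\[
|e(s)|\lesssim\frac{\kappa}{M(s)}\int_0^s\frac{\|v_\sigma\|_\mu}{\|\varphi_\sigma\|_\mu}\,dM(\sigma).
\]
Hardy's inequality yields $\int_0^\infty|e|^2dM\lesssim\kappa^3\|F\|^2$. As $u_s=v_s+e(s)\varphi_s$, the second estimate follows.
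\end{proof}

To \emph{cut} $G$ at a vertex $o$ means to give each edge end at $o$ its own new vertex, which is then a leaf.

\begin{cor}\label{cut}
If cutting $G$ at a vertex produces the components $G_1,\dots,G_k$, then $\kappa_\theta(G)\lesssim\max_i\kappa_\theta(G_i)^3$.
\end{cor}

\begin{proof}
The problem for $v_s$ splits into problems on the $G_i$, with Dirichlet conditions at the new leaves. Apply Lemmas~\ref{reduce} and~\ref{rankone}.
\end{proof}

Let now $T$ be a tree with given lengths and conductivity, a root $o$, and a list $x_1,\dots,x_N$ of distinct leaves other than $o$. Let $\phi_k$ be equal to $1$ at $o$, vanish at $x_1,\dots,x_k$, and satisfy $\ea(\phi_k,\psi)=0$ for all $\psi$ that vanish at these $k+1$ points. We call the polygon with vertices $Y_k:=\ea(\phi_k,\phi_k)$, $0\le k\le N$, the \emph{grounding polygon}, and we set
\[
\lambda(T):=\frac1{|Y_N|}\sum_{k=1}^N|Y_k-Y_{k-1}|.
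\]
Here $Y_0=0$. As in~\eqref{adm}, $Y_k$ lies in $S_\theta$ and $|Y_k|$ is comparable to a minimum that increases with $k$. In particular $|Y_k|\lesssim|Y_N|$.

\begin{lemma}\label{ground}
If $G$ contains a homeomorphic copy of $T$, then $\lambda(T)\lesssim\kappa_\theta(G)$.
\end{lemma}

\begin{proof}
Give the copy the lengths and the conductivity of $T$. Give all remaining segments of $G$ length $1/\varepsilon$ and conductivity $1$. Let $\mu=\sum_l\varepsilon^l\delta_{x_l}$ and $s_k=\varepsilon^{-k-1/2}$. As $\varepsilon\to0$, the number $s_k\mu(\{x_l\})$ tends to $\infty$ for $l\le k$ and to $0$ for $l>k$, while the admittances of the remaining segments tend to $0$. Hence $Y(s_k)\to Y_k$. By Lemmas~\ref{reduce} and~\ref{rankone},
\[
\sum_k|Y(s_k)-Y(s_{k-1})|\le M(s_N)\lesssim\kappa_\theta(G)|Y(s_N)|.\qedhere
\]
\end{proof}

\section{Binary trees, combs, and Gaussian estimates}

We describe two ways of producing long grounding polygons. The first works for every angle.

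\begin{prop}\label{binary}
For each $\theta\in(0,\frac\pi2)$ there are $q>1$ and trees $T_n$ with conductivity in $S_\theta$ such that $\lambda(T_n)\ge q^{n-1}$. Moreover, there is $a=a(\theta)>1$ such that $\kappa_\theta(G)\gtrsim a^{h(G)}$ for all $G$.
\end{prop}

\begin{proof}
Let $p=2^d$ be large and let $T_0$ be a single edge with $c=1$. Suppose that $T_n$ is given and that its polygon ends at $y$. Choose $z$ with $|zy|=1$ and $\arg z=\pm\theta$, the sign being such that $zy=e^{i\beta}$ with $\theta\le|\beta|\le2\theta$. To obtain $T_{n+1}$, join the roots of $p$ copies of $T_n$ to a new root by edges of length $|z|$ and conductivity $|z|/z$. Ground all leaves of the first copy in their given order, then those of the second copy, and so on.

Each new edge has impedance $z$, so it transforms an admittance $\zeta$ into $\Phi(\zeta):=\zeta/(1+z\zeta)$. Branches without grounded leaves contribute nothing. Hence the polygon of $T_{n+1}$ consists of $p$ consecutive translates of the polygon with vertices $\Phi(Y_k)$, where the $Y_k$ belong to $T_n$. Note that
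\[
|\Phi(\zeta)-\Phi(\zeta')|=\frac{|\zeta-\zeta'|}{|1+z\zeta|\,|1+z\zeta'|}.
\]
For $n\ge1$ the polygon of $T_n$ itself consists of $p$ pieces, each of length $\lambda(T_n)|y|/p$. The $l$-th piece lies within distance $C|y|/p$ of $ly/p$. Therefore
\[
\frac{\lambda(T_{n+1})}{\lambda(T_n)}\ge\frac{|1+e^{i\beta}|}p\sum_{l=1}^p\Big(\Big|1+\frac lpe^{i\beta}\Big|+\frac Cp\Big)^{-2}.
\]
As $p\to\infty$ the right-hand side converges, uniformly for $\theta\le|\beta|\le2\theta$, to
\[
|1+e^{i\beta}|\int_0^1\frac{dt}{|1+te^{i\beta}|^2}=\frac{\beta/2}{\sin(\beta/2)}\ge\frac{\theta/2}{\sin(\theta/2)}>1 .
\]
So we can fix $p=p(\theta)$ such that the ratio is always at least some $q>1$. Since $\lambda(T_1)\ge1$, the first claim follows. The tree $T_n$ is a limit of copies of $B_{dn}$ in which some edge lengths tend to $0$, and $\lambda$ is continuous under this limit. Lemma~\ref{ground} gives the second claim.
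\end{proof}

A \emph{comb} is a path with pendant edges, the \emph{teeth}, attached at distinct interior points. The second construction imitates a Hardy potential with a moving singularity.

\begin{prop}\label{comb}
There are combs $T$ with conductivity $e^{-i\pi/4}$ on the path and $e^{i\pi/4}$ on the teeth for which $\lambda(T)$ is arbitrarily large.
\end{prop}

\begin{proof}
The path is $[0,2]$, with root $o=2$. For $\tau,\eta\in(0,1)$ and $t\in[0,1]$, let
\[
V_t(x):=\tau\max(x-t,\eta)^{-2},
\]
which increases with $t$. Let $\phi^\eta_t$ solve $\phi''=iV_t\phi$, $\phi'(0)=0$, $\phi(2)=1$. Comparison with a test function that vanishes on $[0,\frac32]$, as in~\eqref{adm}, shows that $\int(|\phi'|^2+V_t|\phi|^2)\,dx\le C$ for $\phi=\phi_t^\eta$. As $\eta\to0$, every weak limit vanishes on $[0,t]$ and solves $\phi''=i\tau(x-t)^{-2}\phi$ on $(t,2)$. Hence, for $x>t$,
\[
\phi^\eta_t(x)\to\Big(\frac{x-t}{2-t}\Big)^\gamma,\qquad \gamma=\tfrac12+\sqrt{\tfrac14+i\tau}=1+i\tau+\tau^2+O(\tau^3).
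\]
By Fatou's lemma,
\begin{equation}\label{front}
\liminf_{\eta\to0}\int_0^1\!\!\int_0^2|\phi^\eta_t|^2\,\partial_tV_t\,dx\,dt\ge\frac{\tau}{2(\operatorname{Re}\gamma-1)} .
\end{equation}
The right-hand side is asymptotic to $1/(2\tau)$. Fix $\tau$ and $\eta$ such that the double integral is as large as desired.

Divide $[0,2]$ into $n$ equal cells. In each cell attach teeth whose reciprocal lengths are the integrals over the cell of $V_0$ and of $V_{l/n}-V_{(l-1)/n}$, $1\le l\le n$, omitting those for which the integral is zero. Ground first all teeth belonging to $V_0$, then all those with $l=1$, and so on. Grounding a tooth of length $1/\delta$ attached at $x$ adds $e^{i\pi/4}\delta f(x)\overline{\psi(x)}$ to the form on the path. By symmetry of the corresponding bilinear form,
\[
Y_k-Y_{k-1}=e^{i\pi/4}\delta\,\phi_k(x)\phi_{k-1}(x).
\]
During stage $l\ge1$, the distribution function of the accumulated masses $\delta$ is within $O(1/n)$ of that of $V_{l/n}\,dx$. Thus $\phi_k=\phi^\eta_{l/n}+O(1/n)$ uniformly on $[0,2]$. As $n\to\infty$, the length contributed by these stages tends to the double integral in~\eqref{front}, whereas $\limsup|Y_N|\le C$.
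\end{proof}

Long grounding polygons can be assembled into a single network. On an infinite network, $H^1$ denotes the space of continuous functions $f\in L^2(\mu)$ that are of class $H^1$ on each edge and have $f'\in L^2(dx)$.

\begin{theo}\label{counter}
Let $\theta\in(0,\frac\pi2)$. There are a locally finite tree $T$ of finite total length and an edgewise constant $c:T\to S_\theta$ with $|c|=1$ such that, for $\mu=dx$, the following hold.
\begin{enumerate}
\item The semigroup $(e^{-tL})_{t\ge0}$ has a kernel $p_t$ which satisfies, for some $b>0$,
\[
|p_t(x,y)|\le Ct^{-1/2}e^{-b\,d(x,y)^2/t+t},\qquad t>0 .
\]
\item $H^1(T)$ is not contained in $D(L^{1/2})$.
\end{enumerate}
\end{theo}

\begin{proof}
We first construct $T$. Take $T_n$ from Proposition~\ref{binary}, with leaves $x_1,\dots,x_N$. For a large integer $m$, attach to each $x_l$ a bundle of $m^{2(N-l)+2}$ pendant edges of length $1$ and conductivity $1$. Use Lebesgue measure and put $s_k=m^{-2(N-k)-1}$, $0\le k\le N$. One pendant edge has admittance $\sqrt s\tanh\sqrt s$, so at $s=s_k$ the $l$-th bundle has admittance asymptotic to $m^{2(k-l)+1}$. Since also $s_k\to0$, we get $Y(s_k)\to Y_k$ as $m\to\infty$. After passing to a subsequence we thus have finite rooted trees $\tilde T_n$, with admittances $\tilde Y_n$, and numbers $s_0<\dots<s_N$ depending on $n$, such that
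\begin{equation}\label{long}
\sum_k|\tilde Y_n(s_k)-\tilde Y_n(s_{k-1})|\ge n|\tilde Y_n(s_N)|,\qquad N\sqrt{s_N}\le|\tilde Y_n(s_N)| .
\end{equation}
Multiplying all lengths by $\varepsilon_n$ multiplies the admittances by $\varepsilon_n^{-1}$ and the parameters $s$ by $\varepsilon_n^{-2}$. This preserves~\eqref{long}. So we may assume that $\tilde T_n$ has total length at most $2^{-n}$ and that $s_0\ge4^{n+1}$. Let $T$ be the interval $(0,1]$, with conductivity $1$ and with the root of $\tilde T_n$ attached at $2^{-n}$ for each $n\ge1$.

(1) We use Davies' method, as in~\cite{AMT98}. Each point of $T$ lies on a simple path of length $\frac12$, whence $\|f\|_\infty^2\lesssim\|f\|\,\|f\|_{H^1}$. Let $\chi$ be real, bounded and Lipschitz with $|\chi'|\le\rho$, and let $\omega=C\rho^2+1$. The operator $e^\chi Le^{-\chi}+\omega$ is associated with the form
\[
\int_T c\,(f'-\chi'f)\overline{(\psi'+\chi'\psi)}\,dx+\omega\int_T f\overline\psi\,dx .
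\]
For large $C$ this form is sectorial and $H^1$-coercive, uniformly in $\chi$. Its semigroup is thus contractive on $L^2$ and has norm $\lesssim t^{-1/2}$ from $L^2$ to $H^1$. Hence it has norm $\lesssim t^{-1/4}$ from $L^2$ to $L^\infty$. The same holds for the adjoint, so $|p_t(x,y)|\lesssim t^{-1/2}e^{\omega t-\chi(x)+\chi(y)}$. Now take $\chi=\rho\,d(\cdot,y)$ and optimize in $\rho$.

(2) Suppose that $H^1(T)\subset D(L^{1/2})$. The embedding is then continuous, and we allow constants to depend on its norm. Fix any root $o\in T$ and put $z_s:=\varphi_s/Y(s)$, so that $\ea_s(z_s,\psi)=\overline{\psi(o)}$. The resolvent identity gives $z_s=L(s+L)^{-1}z_\sigma+\sigma(s+L)^{-1}z_\sigma$. For $\sigma\ge1$ we deduce from~\eqref{mc} and~\eqref{adm} that
\[
\int_\sigma^\infty\|z_s\|^2ds\lesssim\eq_\sigma(z_\sigma)\approx W(\sigma)^{-1}.
\]
Since $|Y'|\le|Y|^2\|z_s\|^2$, the curve $Y$ has length $\lesssim W(\sigma)$ on any interval $[\sigma,\sigma']$ with $W(\sigma')\le2W(\sigma)$. Summing a geometric series, we obtain
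\begin{equation}\label{short}
\int_1^s|Y'(\sigma)|\,d\sigma\lesssim|Y(s)|,\qquad\text{uniformly in $o$ and $s\ge1$}.
\end{equation}
Take $o=2^{-n}$ and $s\ge4^{n+1}$. A tent function of radius $s^{-1/2}$ on $(0,1]$ shows that the part of $T$ outside $\tilde T_n$ has admittance $O(\sqrt s)$. Thus $Y(s_k)=\tilde Y_n(s_k)+O(\sqrt{s_N})$, and~\eqref{long} contradicts~\eqref{short} for large $n$.
\end{proof}

\section{Networks with the square root property}

Our positive results rest on one estimate for the real line. For a nondecreasing function $W:(0,\infty)\to(0,\infty)$ and any function $e$ on $(0,\infty)$, we put
\[
[e]_W^2:=\sum_{m\in\mathbb Z}2^m\sup\{|e(s)|^2:2^m\le W(s)<2^{m+1}\},
\]
with the convention $\sup\emptyset=0$.

\begin{prop}\label{line}
Let $c:\R\to S_\theta$ be measurable with $|c|=1$, and let $F\in L^2(\R)$. For $\alpha$ in a finite nonempty set, let $x_\alpha\in\R$, let $e_\alpha$ be a complex function on $(0,\infty)$, and let $Y_\alpha:(0,\infty)\to S_\theta$ satisfy $|Y_\alpha|\approx W_\alpha$, with $W_\alpha$ positive and nondecreasing. The points $x_\alpha$ need not be distinct. Let $u_s$, with $u_s'\in L^2(\R)$, solve
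\begin{equation}\label{loaded}
\int_\R cu_s'\overline{\psi'}\,dx+\sum_\alpha Y_\alpha(s)\big(u_s(x_\alpha)-e_\alpha(s)\big)\overline{\psi(x_\alpha)}=\int_\R F\overline{\psi'}\,dx
\end{equation}
for all $\psi$ with $\psi'\in L^2(\R)$. If $\theta<\frac\pi4$, or if all $Y_\alpha$ are real, then
\[
\sum_\alpha[u_\bullet(x_\alpha)]_{W_\alpha}^2\lesssim\|F\|^2+\sum_\alpha[e_\alpha]_{W_\alpha}^2 .
\]
\end{prop}

We postpone the proof to Section~\ref{tech}. The proposition also applies to a compact interval with Neumann conditions: extend $c$ by $1$, $F$ by $0$, and $u_s$ by constants.

\begin{theo}\label{main}
Let $\theta\in(0,\frac\pi2)$.
\begin{enumerate}
\item Every finite connected graph satisfies $K_\theta(G)\le C^{3^{r(G)}}$. In particular, on an interval~\eqref{kato} holds for all data, with a constant depending only on $\theta$.
\item Let $\theta\ge\frac\pi4$. Then $K_\theta$ is bounded on a family of graphs if and only if $r$ is bounded on that family.
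\end{enumerate}
\end{theo}

\begin{proof}
(1) Let first $G$ be an interval and $\mu=\sum\mu_\alpha\delta_{x_\alpha}$. Apply Proposition~\ref{line} with $Y_\alpha=W_\alpha=s\mu_\alpha$ and $e_\alpha=0$. Since $\int_0^\infty\mu_\alpha|u_s(x_\alpha)|^2ds\le[u_\bullet(x_\alpha)]^2_{W_\alpha}$, we get $\kappa_\theta(G)\le M_0$ for some $M_0=M_0(\theta)\ge1$.

Put $M_r:=CM_{r-1}^3$, with $C\ge1$ from Corollary~\ref{cut}. We claim that $\kappa_\theta(G)\le M_r$ whenever $G$ has a leaf $x$ such that every simple path starting at $x$ contains at most $r$ ramification vertices. If there is no ramification vertex, then $G$ is an interval. Otherwise cut $G$ at the first ramification vertex $o$ reached from $x$. One component is the interval from $x$ to $o$. Each of the others has a leaf that is a copy of $o$. A simple path starting at this leaf prolongs that interval to a simple path in $G$, once we drop its last edge in case it ends at another copy of $o$. So it contains at most $r-1$ ramification vertices. The claim follows by induction from Corollary~\ref{cut}.

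For general $G$, one cut at an arbitrary vertex gives each component a leaf. Thus $\kappa_\theta(G)\le M_{r(G)+1}$, and Lemma~\ref{reduce} gives (1).

(2) At each interior ramification vertex of a simple path, a short initial segment of a third edge can serve as a tooth. So $G$ contains a comb with at least $r(G)-2$ teeth. Necessity now follows from Proposition~\ref{comb} and Lemmas~\ref{ground} and~\ref{reduce}, and sufficiency from (1).
\end{proof}

For smaller angles combs are harmless. We say that a single point is a rooted tree of \emph{order} $0$. A rooted tree has \emph{order at most $n$} if it is obtained from a path starting at the root, possibly of length zero, by attaching finitely many rooted trees of order at most $n-1$. This is the Horton--Strahler order, familiar from the study of rivers and dendrites.

\begin{lemma}\label{order}
A finite rooted tree $T$ has order at most $h(T)+1$.
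\end{lemma}

\begin{proof}
Call a copy of $B_n$ \emph{descending} if its root is its nearest point to the root of $T$. We show that a tree without a descending copy of $B_n$ has order at most $n$. For $n=1$ it is a path starting at the root. For $n\ge2$, the roots of all descending copies of $B_{n-1}$ lie on one path from the root, since otherwise two of these copies would combine to a descending copy of $B_n$. The closures of the components of the complement of this path contain no descending copy of $B_{n-1}$, and induction applies.
\end{proof}

\begin{theo}\label{trees}
Let $0<\theta<\frac\pi4$. There are $a>1$ and $C$, depending only on $\theta$, such that every finite tree $T$ satisfies
\[
C^{-1}a^{h(T)}\le K_\theta(T)\le C^{h(T)} .
\]
\end{theo}

\begin{proof}
The lower bound follows from Proposition~\ref{binary} and Lemma~\ref{reduce}. For the upper bound, let $A_n,E_n,\kappa_n$ be the best constants in
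\[
\int_0^s\|\varphi_\sigma\|_\mu^2\,d\sigma\le A_nW(s),\qquad [e]_W^2\le E_n\|F\|^2,\qquad\int_0^\infty\|u_s\|_\mu^2\,ds\le\kappa_n\|F\|^2,
\]
over all rooted trees of order at most $n$, all lengths, all $c$ and $F$, and all $\mu\ne0$ of finite support. Then $A_0=1$ and $E_0=\kappa_0=0$. As in Lemma~\ref{reduce}, the third estimate also holds for $v_s$.

Let $T$ consist of a path with trees $T_\alpha$ of order at most $n-1$ attached at points $x_\alpha$. We count the atoms of $\mu$ on the path as attached trees of order $0$. Attached trees without mass do not affect the solution elsewhere, and we discard them. Quantities belonging to $T_\alpha$ and to the restriction of $F$ carry the index $\alpha$. On $T_\alpha$ we have
\begin{equation}\label{side}
u_s=v_{\alpha,s}+u_s(x_\alpha)\varphi_{\alpha,s}=u_{\alpha,s}+\big(u_s(x_\alpha)-e_\alpha(s)\big)\varphi_{\alpha,s}.
\end{equation}
By the second expression, $u_s$ satisfies~\eqref{loaded} on the path. The definitions give, for any measurable $g$,
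\begin{equation}\label{window}
\sum_\alpha[e_\alpha]_{W_\alpha}^2\le E_{n-1}\|F\|^2,\qquad\int_0^\infty|g(s)|^2\|\varphi_{\alpha,s}\|_\mu^2\,ds\le2A_{n-1}[g]_{W_\alpha}^2 .
\end{equation}
We now apply Proposition~\ref{line} three times.

1) Applied directly, together with~\eqref{side} and~\eqref{window}, it gives
\[
\kappa_n\le2\kappa_{n-1}+CA_{n-1}(1+E_{n-1}).
\]

2) Add to~\eqref{loaded} an index $*$ with $x_*=o$, $Y_*=W_*=W$ and $e_*=0$. The value of the new solution at $o$ is $Ye/(Y+W)$, whose modulus is comparable to $|e|$ by~\eqref{adm}. Hence $E_n\le C(1+E_{n-1})$.

3) Fix $s_0$ and let $F=0$, so that all $e_\alpha$ vanish. This time add an index $*$ with $x_*=o$, $Y_*=W_*\equiv W(s_0)$ and $e_*\equiv1$. The new solution is $W(s_0)(W(s_0)+Y(s))^{-1}\varphi_s$. For $s\le s_0$ the scalar factor has modulus $\gtrsim1$. Since $[e_*]_{W_*}^2\le W(s_0)$, we obtain
\[
\sum_\alpha\big[\mathbf 1_{(0,s_0]}\,\varphi_\bullet(x_\alpha)\big]_{W_\alpha}^2\lesssim W(s_0).
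\]
On $T_\alpha$ one has $\varphi_s=\varphi_s(x_\alpha)\varphi_{\alpha,s}$, so~\eqref{window} gives $A_n\le CA_{n-1}$.

The three recursions imply $\kappa_n\le C^n$. Lemmas~\ref{order} and~\ref{reduce} complete the proof.
\end{proof}

Since $h$ is bounded on combs, Proposition~\ref{comb} shows that Theorem~\ref{trees} fails for $\theta=\frac\pi4$.

\begin{cor}
Let $G$ be a connected, locally finite network with arbitrary edge lengths, a locally finite measure $\mu$ of full support, and a measurable $c:G\to S_\theta$ with $|c|=1$. Let $\mathcal V$ consist of the functions in $H^1(G)$ that vanish on a prescribed, possibly empty, set of vertices. Let $L$ be associated with $\ea$ on $\mathcal V$. Assume that $r(G)<\infty$, or that $G$ is a tree, $h(G)<\infty$ and $\theta<\frac\pi4$. Then $D(L^{1/2})=\mathcal V$, and~\eqref{kato} holds on $\mathcal V$ with a constant depending only on $\theta$ and on $r(G)$ or $h(G)$, respectively.
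\end{cor}

\begin{proof}
Exhaust $G$ by finite connected subgraphs and solve~\eqref{us} on each of them, with the prescribed Dirichlet conditions. For fixed $s$, the solutions and their derivatives, extended by zero, are bounded in $L^2(\mu)$ and $L^2(dx)$. Every weak limit belongs to $\mathcal V$ and is the unique solution of~\eqref{us} there. By lower semicontinuity and Fatou's lemma, the bounds of Theorems~\ref{main} and~\ref{trees} give~\eqref{quad} on $G$. We conclude as in Lemma~\ref{reduce}.
\end{proof}

\begin{rem}\label{open}
Let $\theta<\frac\pi4$ and consider a family of graphs with cycles. For $K_\theta$ to be bounded it is necessary that $h$ be bounded and sufficient that $r$ be bounded. We do not know the exact condition. By~\cite{RS83}, boundedness of $h$ amounts to bounded pathwidth. It would be interesting to know whether this suffices once $\theta$ is small in terms of the pathwidth.
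\end{rem}

\section{Two technical lemmas}\label{tech}

It remains to prove Proposition~\ref{line}. A \emph{load} is a nonzero finite sum $V$ of point masses on $\R$ with weights in $S_\theta$. We call it \emph{admissible} if $\theta<\frac\pi4$ or $V\ge0$. Let $\Gamma_V(x,y)=\Gamma_V(y,x)$ be the Green function of $-(cu')'+uV$ that is constant near $\pm\infty$. For $c\equiv1$ and a positive load $W$ we write $R_W$ instead.

The function $R_W(x,\cdot)$ is positive, convex on either side of $x$, and nonincreasing away from $x$. Its slopes are at most $1$ in modulus, and $\int R_W(x,\cdot)\,dW=1$. By symmetry,
\begin{equation}\label{lip}
R_W(x,x)-|x-y|\le R_W(x,y)\le R_W(y,y).
\end{equation}
Moreover, $R_W$ decreases when $W$ increases.

\begin{lemma}\label{dom}
There is $\varepsilon=\varepsilon(\theta)>0$ such that $|\Gamma_V|\lesssim R_{\varepsilon|V|}$ for every admissible load $V$.
\end{lemma}

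\begin{proof}
Let $\eta=\cos2\theta$ if $\theta<\frac\pi4$, and $\eta=\cos\theta$ otherwise. Put $\varepsilon=\eta^2$. Let $u$ and $\tilde u$ solve $(cu')'=uV$ and $\tilde u''=\varepsilon\tilde u|V|$, both being equal to $1$ near $-\infty$. Put $J=cu'$, with derivatives taken right-continuous at the atoms. Then
\[
(\overline uJ)(t)=\int_{-\infty}^tc|u'|^2dx+\int_{(-\infty,t]}|u|^2dV\in S_\theta .
\]
In particular, $u$ has no zeros. The quotient $\tilde u'(t)/\tilde u(t)$ is the minimum of $\int_{-\infty}^t|\psi'|^2+\varepsilon\int_{(-\infty,t]}|\psi|^2d|V|$ subject to $\psi(t)=1$. Hence
\begin{equation}\label{weyl}
|J/u|\ge\eta\,\tilde u'/\tilde u .
\end{equation}
If $\theta<\frac\pi4$, set $U=|u|$. Otherwise set $U=\operatorname{Re}(u\overline J)/|J|$, and $U=|u|$ where $J=0$. In both cases $\eta|u|\le U\le|u|$. Between atoms $J$ is constant and $U'\ge\eta|J|$.

At an atom $t$ the number $V(\{t\})u(t)$ is added to $J$. The angle between the two summands is at most $2\theta$ in the first case and at most $\theta$ in the second. So $|J|$ increases by at least $\eta|V(\{t\})|\,|u(t)|$. The function $U$ does not decrease at $t$, since in the second case the angle between $J$ and $u$ can only shrink.

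The pair $(\tilde u,\tilde u'/\eta)$ satisfies these growth relations with equality. Fix $x$ and let $k=\eta^2U(x)/\tilde u(x)$. By~\eqref{weyl} we have $(U,|J|)\ge k(\tilde u,\tilde u'/\eta)$ componentwise at $x$, and hence at every $y\ge x$. Thus $|u(y)/u(x)|\gtrsim\tilde u(y)/\tilde u(x)$. By sectoriality, $|\Gamma_V(y,y)|\lesssim R_{|V|}(y,y)\le R_{\varepsilon|V|}(y,y)$. Consequently, for $x\le y$,
\[
|\Gamma_V(x,y)|=|\Gamma_V(y,y)|\,\frac{|u(x)|}{|u(y)|}\lesssim R_{\varepsilon|V|}(y,y)\,\frac{\tilde u(x)}{\tilde u(y)}=R_{\varepsilon|V|}(x,y).\qedhere
\]
\end{proof}

We recall a classical estimate. For a dyadic interval $I$ let $\langle\cdot\rangle_I$ denote the mean over $I$, and let
\[
\alpha_I(f):=|I|^{-1}\sup_{x,t\in9I}|f(t)-f(x)-\langle f'\rangle_I(t-x)| .
\]
Then $\sum_I\alpha_I(f)^2|I|\lesssim\|f'\|^2$, cf.~\cite{Do85,Jo89}. By localization, $\alpha_I(f)^2|I|$ is a Carleson sequence whenever $f'$ is bounded.

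\begin{lemma}\label{square}
Let $x_1,\dots,x_N\in\R$ and $\nu_1,\dots,\nu_N>0$. Put $W_i=\sum_{l\le i}\nu_l\delta_{x_l}$ and $R_i=R_{W_i}$.
\begin{enumerate}
\item If $g_l\ge0$ and $y_i=\sum_{l\le i}R_i(x_i,x_l)\nu_lg_l$, then $\sum_i\nu_iy_i^2\le4\sum_i\nu_ig_i^2$.
\item If $V_i$ are admissible loads with $W_i\le\varepsilon|V_i|$, then
\[
\sum_i\nu_i\Big|\int_\R F(y)\,\partial_y\Gamma_{V_i}(x_i,y)\,dy\Big|^2\lesssim\|F\|^2,\qquad F\in L^2(\R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Phi_i$ be the maximum, over real $\psi$, of
\[
2\sum_{l\le i}\nu_lg_l\psi(x_l)-\|\psi'\|^2-\int\psi^2dW_i .
\]
The maximizer takes the value $y_i$ at $x_i$. Using it as a competitor for $\Phi_{i-1}$, we get $\Phi_i\le\Phi_{i-1}+\nu_i(2g_iy_i-y_i^2)$. Since $\Phi_0=0\le\Phi_N$, it follows that $\sum\nu_iy_i^2\le2\sum\nu_ig_iy_i$, which proves (1).

(2) We proceed in four steps.

\emph{Step 1: decay of $R_i$.} Let $\rho_i=R_i(x_i,x_i)$. Let $I_i$ be the half-open dyadic interval with $\rho_i/16<|I_i|\le\rho_i/8$ and $x_i\in I_i+2|I_i|$. For each dyadic interval $I$ put
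\[
m_I:=|I|\sum_{i:\,I_i=I}\nu_i .
\]
By~\eqref{lip} and $\int R_i(x_i,\cdot)\,dW_i=1$, the interval of radius $\rho_i/2$ around $x_i$ has $W_i$-measure at most $2/\rho_i$. Applied to the last $i$ with $I_i=I$, this gives $m_I\le\frac14$.

Write $I=I^0\subset I^1\subset\dots$ for the dyadic ancestors of $I$, and $\sigma_k(I):=\sum_{j\le k}m_{I^j}$. Fix $i$, and let $I=I_i$ and $g(r)=R_i(x_i,x_i+r)$. If $I_l=I^j$ with $j\ge2$, then
\[
\tfrac14|I^j|<x_l-x_i<3|I^j| .
\]
Moreover $l<i$, for otherwise~\eqref{lip} would give $8|I^j|\le\rho_l\le R_i(x_l,x_l)\le\rho_i+3|I^j|<7|I^j|$. Thus all these masses are part of $W_i$. Since $-g'(r)=\int_{(x_i+r,\infty)}R_i(x_i,\cdot)\,dW_i$, we obtain $-g'(r)\ge m_{I^j}|I^j|^{-1}g(4|I^j|)$ for $0<r<\frac14|I^j|$. Hence
\[
g(\tfrac18|I^j|)\ge(1+\tfrac18m_{I^j})\,g(4|I^j|).
\]
Multiply these inequalities over $2\le j\le k-3$. The intervals $(\frac18|I^j|,4|I^j|)$ overlap at most five times and $g$ is nonincreasing. Therefore, with an absolute constant $\delta>0$,
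\begin{equation}\label{decay}
g(\tfrac12|I^k|)\lesssim|I|\,e^{-\delta\sigma_k(I)},\qquad k\ge0 .
\end{equation}

\emph{Step 2: a pointwise bound.} Let $f'=F/c$ and $\gamma'=1/c$. Note that $|\langle\gamma'\rangle_I|\ge\cos\theta$. Put
\[
\xi_I:=\frac{\langle f'\rangle_I}{\langle\gamma'\rangle_I},\qquad\beta_I:=\alpha_I(f)+\alpha_I(\gamma)\sup_{k\ge0}\langle|F|\rangle_{I^k}.
\]
Carleson's embedding theorem and the maximal theorem give
\begin{equation}\label{beta}
\sum_I\beta_I^2|I|\lesssim\|F\|^2 .
\end{equation}
For $x,t\in9I$ we also have
\begin{equation}\label{affine}
|f(t)-f(x)-\xi_I(\gamma(t)-\gamma(x))|\lesssim\beta_I|I| .
\end{equation}
Fix $i$ and write $x=x_i$, $I=I_i$, $V=V_i$, $\Gamma=\Gamma_V(x,\cdot)$, and $\tilde I=I+4|I|$. We split
\[
\int_\R F\Gamma'=\Big(\int_x^\infty F\Gamma'+\xi_I\Gamma(x)\Big)+\Big(\int_{-\infty}^xF\Gamma'-\xi_{\tilde I}\Gamma(x)\Big)+(\xi_{\tilde I}-\xi_I)\Gamma(x).
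\]
The last term is $O(\beta_I|I|)$ by~\eqref{affine} and Lemma~\ref{dom}. Its contribution is controlled by~\eqref{beta} and $m_I\le\frac14$. The second term is the mirror image of the first and is treated in the same way, with the intervals $\tilde I_i$ in place of the $I_i$. So it suffices to consider the first term, which we call $P_i$.

For $y>x$ we have $c\Gamma'(y)=-\int_{(y,\infty)}\Gamma\,dV$. Therefore
\[
P_i=\xi_I\Gamma(\infty)-\int_{(x,\infty)}\big(f(t)-f(x)-\xi_I(\gamma(t)-\gamma(x))\big)\Gamma(t)\,dV(t).
\]
Let $R=R_{\varepsilon|V|}(x,\cdot)$, so that $|\Gamma|\lesssim R\le R_i(x,\cdot)$. Since $\varepsilon\int R\,d|V|=1$, the range $t-x\le|I|$ contributes $O(\beta_I|I|)$. For the rest we use the measure
\[
\pi:=\varepsilon(t-x)R(t)\,d|V|(t)+R(\infty)\delta_\infty\qquad\text{on }(x,\infty].
\]
Integration by parts and convexity show that
\[
\pi((t,\infty])=R(t)+(t-x)|R'(t+)|\le2R\big(\tfrac{x+t}2\big).
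\]
By~\eqref{decay}, the set $\{t-x>|I^k|\}$ thus has $\pi$-measure $\lesssim|I|e^{-\delta\sigma_k(I)}$. For $|I^{k-1}|<t-x\le|I^k|$, the bracket in the formula for $P_i$ is $\lesssim(t-x)(\beta_{I^k}+|\xi_{I^k}-\xi_I|)$ in modulus, by~\eqref{affine}. At $t=\infty$ we use that $\xi_{I^k}\to0$ and that $\sigma_k(I)$ is eventually constant. Grouping the indices $k$ by the integer part of $\sigma_k(I)$, we arrive at
\begin{equation}\label{point}
|P_i|\lesssim|I|\,D_I,\qquad D_I:=\sum_{n\ge0}e^{-\delta n}\sup\{\beta_{I^k}+|\xi_{I^k}-\xi_I|:\sigma_k(I)\le n+1\}.
\end{equation}

\emph{Step 3: stopping times.} Let $\ell(I)$ be the integer part of $\sum_{k\ge1}m_{I^k}$. The two children of $I$ have the same value of $\ell$, namely $\ell(I)$ or $\ell(I)+1$. All large intervals have $\ell=0$. For $y\in\R$ and $j\ge0$ let
\[
\mathcal S_j(y):=\{I\ni y:\ell(I)=j\},\qquad\omega_j(y):=\sup_{I\in\mathcal S_j(y)}\big(\beta_I+|\xi_I-\xi_Q|\big).
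\]
Here $Q\in\mathcal S_{j-1}(y)$ is the parent of the largest member of $\mathcal S_j(y)$ if $j\ge1$, and $\xi_Q:=0$ if $j=0$. We claim that
\begin{equation}\label{osc}
\sum_{j\ge0}\int_\R\omega_j^2\,dy\lesssim\|F\|^2 .
\end{equation}
The terms $\beta_I$ are controlled by~\eqref{beta}, and the remaining term for $j=0$ by the maximal theorem. Let $j\ge1$ and fix $Q$. The quantities
\[
(\xi_I-\xi_Q)\langle\gamma'\rangle_I=\langle f'-\xi_Q\gamma'\rangle_I,\qquad I\subset Q,
\]
form a martingale on $Q$ that starts at $0$. Its increment from $I$ to a child is $O(\beta_I)$. We stop it at the first interval whose children have $\ell>j$. By Doob's inequality, the integral over $Q$ of $\sup_{I\in\mathcal S_j(y)}|\xi_I-\xi_Q|^2$ is $\lesssim\sum\beta_I^2|I|$, the sum running over those $I\subset Q$ whose children have $\ell=j$. Each $I$ occurs for at most one pair $(j,Q)$. So~\eqref{osc} follows from~\eqref{beta}.

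\emph{Step 4: summation.} Let $y\in I$. If $\sigma_k(I)\le n+1$, then $\ell(I)-\ell(I^k)\le n+2$. Passing through the successive intervals $Q$, we find
\[
\beta_{I^k}+|\xi_{I^k}-\xi_I|\le2\sum_{j=\ell(I^k)}^{\ell(I)}\omega_j(y),
\qquad\text{and hence}\qquad
D_I\lesssim\sum_{j\le\ell(I)}e^{-\delta(\ell(I)-j)}\omega_j(y).
\]
By the definition of $\ell$ we have $\sum_{I\in\mathcal S_j(y)}m_I\le2$. Now~\eqref{point}, Young's inequality and~\eqref{osc} give
\[
\sum_i\nu_i|P_i|^2\lesssim\int_\R\sum_{I\ni y}m_ID_I^2\,dy\lesssim\int_\R\sum_j\omega_j^2\,dy\lesssim\|F\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{line}]
The loads $V_s:=\sum_\alpha Y_\alpha(s)\delta_{x_\alpha}$ are admissible, and
\begin{equation}\label{green}
u_s(x)=\int_\R F(y)\,\partial_y\Gamma_{V_s}(x,y)\,dy+\sum_\alpha\Gamma_{V_s}(x,x_\alpha)Y_\alpha(s)e_\alpha(s).
\end{equation}
Let $\Lambda_{\alpha,m}:=\{s:2^m\le W_\alpha(s)<2^{m+1}\}$. For finitely many pairs $(\alpha,m)$ choose a time $s_{\alpha,m}\in\Lambda_{\alpha,m}$, and let $S$ be the set of these times. It suffices to bound $\sum2^m|u_{s_{\alpha,m}}(x_\alpha)|^2$ uniformly over all such choices.

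Let $\tau=\tau(\theta)>0$ be small. We form a list with entries of two kinds. For each pair such that $\Lambda_{\alpha,m}$ meets $S$ there is a \emph{source} entry, with time $\min(S\cap\Lambda_{\alpha,m})$ and value $g=\sup_{\Lambda_{\alpha,m}}|e_\alpha|$, which we may assume finite. For each chosen pair there is a \emph{target} entry, with time $s_{\alpha,m}$ and value $g=0$. Entries of both kinds have position $x_\alpha$ and mass $\tau2^m$. Order the list by time, putting sources first among equal times. Denote the data of the $i$-th entry by $s_i,g_i,x_i,\nu_i$.

The entries with index $\alpha$ and time at most $s$ have total mass at most $4\tau W_\alpha(s)$. By sectoriality, $|V_s|\gtrsim\sum_\alpha W_\alpha(s)\delta_{x_\alpha}$. For small $\tau$ we therefore have $\sum_{l\le i}\nu_l\delta_{x_l}\le\varepsilon|V_{s_i}|$ for all $i$. Lemma~\ref{square}(2) then controls the first term in~\eqref{green}.

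Let $i$ be a target entry. For each $\alpha$, the set $\Lambda_{\alpha,m}$ containing $s_i$ has a source entry $l<i$, and $|Y_\alpha(s_i)e_\alpha(s_i)|\lesssim\nu_lg_l$. By Lemma~\ref{dom}, the second term in~\eqref{green}, taken at $s_i$ and $x_i$, is $\lesssim\sum_{l\le i}R_i(x_i,x_l)\nu_lg_l$ in modulus. Lemma~\ref{square}(1) now yields
\[
\sum_{i\text{ target}}\nu_i|u_{s_i}(x_i)|^2\lesssim\|F\|^2+\sum_l\nu_lg_l^2\lesssim\|F\|^2+\sum_\alpha[e_\alpha]_{W_\alpha}^2,
\]
which is the required estimate.
\end{proof}

\end{document}
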